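\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\kc}{{\mathcal C}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ch}{{\rm CH}}

\begin{document}

\title{Constant cycle curves and periods of one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
By a theorem of Huybrechts, a linear system on a K3 surface in characteristic zero contains only finitely many constant cycle curves of a given order. We give a short proof that does not use normal functions or the algebraicity of their zero loci. It relies on the easy half of Abel's theorem, the compactness of the space of stable maps, and Grauert's theorems on direct images. The argument applies to every surface with a non-zero holomorphic two-form.
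\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Mumford \cite{Mumford} showed that a non-zero holomorphic two-form on a complex projective surface $X$ forces $\Ch^2(X)$ to be very large. Curves whose points are all rationally equivalent in $X$ are, therefore, exceptional. In \cite{Huy} Huybrechts attached a numerical invariant to them. An integral curve $C$ with generic point $\eta_C$ in a K3 surface $X$ over an algebraically closed field $k$ is a \emph{constant cycle curve of order $n$} if
$$\kappa_C=[\eta_C]-(c_X)_{k(C)}\in\Ch^2(X_{k(C)})$$
is torsion of order $n$, where $c_X$ is the Beauville--Voisin class \cite{BV}. For a curve that is not integral, one imposes the torsion condition on each integral component and takes the largest of the orders.

\subsection{}
The purpose of this note is to give a simpler proof of Huybrechts' finiteness theorem \cite[Prop.\ 5.1]{Huy}:
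\smallskip

$\bullet$ \emph{On a projective K3 surface over an algebraically closed field of characteristic zero, each linear system has only finitely many members that are constant cycle curves of order $\leq n$ (see Corollary \ref{cor:K3}).}
\smallskip

Singular, reducible, and non-reduced members are all included. With no extra work one obtains:
\smallskip

$\bullet$ \emph{Finiteness holds for integral curves of bounded degree on any smooth projective surface with $p_g>0$ in characteristic zero (see Proposition \ref{prop:main}).}
\smallskip

The proof in \cite{Huy} stratifies the linear system by singularity type, constructs a normal function on each stratum, and shows by a Leray spectral sequence that it is not torsion. Finiteness then comes from a deep theorem, the algebraicity of the zero locus of an admissible normal function \cite{BP,Saito}. That theorem has further proofs, via mixed Hodge modules \cite{Schnell} and via o-minimality of mixed period maps \cite{BBKT}. We are not aware of an earlier proof of finiteness that avoids it, and it is also the final step in Huang's recent analogue for Fano varieties of lines \cite{Huang}.

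Here we argue as follows. An infinite sequence of constant cycle curves $C_i$ of order $n$ and bounded degree accumulates at a stable map. Near the image of this map the two-form $\omega$ has a primitive $\theta$ that is a linear combination of connection forms of $C^\infty$ line bundles. By Abel's theorem, the harmonic part of each connection form on the normalization of $C_i$ has periods in $\frac1n\ZZ$ (Lemma \ref{lem:abel}). These periods are constant along a subsequence (Lemma \ref{lem:stable}), and hence so are those of $\theta$. But prescribing the periods of $\theta$ is an analytic condition (Lemma \ref{lem:analytic}) which prevents a curve from moving (Lemma \ref{lem:rigid}). The only estimate needed is the integrability of $1/|x|$ on the unit disk.

\subsection{}
Several of the ideas are borrowed. Lemma \ref{lem:abel} is a real form of the Abel--Jacobi criterion of Green \cite{Green} and Huybrechts \cite[Sec.\ 5.2]{Huy}. Integrating harmonic forms modulo $\ZZ$ in this way goes back to Harris \cite{Harris}, see also \cite{CS}. The second half of the proof of Lemma \ref{lem:stable} is an analytic version of the separatedness of ${\rm Pic}^0$ for nodal curves, due to Deligne, cf.\ \cite[9.4, Thm.\ 1]{BLR}. That separatedness controls zero loci at the boundary is the principle behind \cite{Saito,Schnell}. Lemma \ref{lem:rigid} is the familiar fact that periods of a primitive of the symplectic form are local coordinates for Lagrangian submanifolds, see e.g.\ \cite[Sec.\ 3]{Hitchin}. Our contribution is to combine them so that only the $H^1$ of a curve has to be followed to the boundary. All four lemmas are proved below and no result of \cite{Huy} is used.

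\section{Constant cycle curves and integral periods}

\subsection{}
Let $X$ be a smooth connected projective surface over an algebraically closed field $k$, and let $n>0$.

\begin{definition}
An integral curve $C\subset X$ \emph{has exponent $n$} if there is a zero-cycle $z$ on $X$ with $n\cdot[\eta_C]=z_{k(C)}$ in $\Ch^2(X_{k(C)})$.
\end{definition}

On a K3 surface, an integral constant cycle curve of order dividing $n$ has exponent $n$, with $z=n\cdot c_X$.

Let $f:\widetilde C\to X$ be the normalization of a curve of exponent $n$ and $\Delta_f\subset X\times\widetilde C$ its graph. The group $\Ch^2(X_{k(C)})$ is the direct limit of the groups $\Ch^2(X\times V)$ over non-empty open $V\subset\widetilde C$, see \cite[Appendix to Lect.\ 1]{Bloch}. So the localization sequence provides divisors $D_j$ on $X$ and points $p_j\in\widetilde C$ such that
\begin{equation}\label{eqn:Z}
Z:=n\cdot\Delta_f-z\times\widetilde C-\sum D_j\times\{p_j\}\quad\text{is rationally trivial on }X\times\widetilde C.
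\end{equation}
Conversely, (\ref{eqn:Z}) implies that $C$ has exponent $n$. For the rest of this section $k=\CC$.

\subsection{}\label{sec:harm}
A smooth complex one-form $\beta$ on a compact Riemann surface $\Sigma$ is the sum of a harmonic form and a form $\partial u+\bar\partial v$. We write $h(\beta)\in H^1(\Sigma,\CC)$ for the class of the harmonic summand. The map $h$ is $\CC$-linear, takes real forms to real classes, and takes a closed form to its de Rham class. Moreover:
\smallskip

i) One has $\int_\Sigma h(\beta)\cup[\psi]=\int_\Sigma\beta\wedge\psi$ for all harmonic one-forms $\psi$.

ii) The natural map $H^1(\Sigma,\CC)\to H^1(\Sigma,\ko)$ sends $h(\beta)$ to the Dolbeault class of $\beta^{0,1}$. It is injective on $H^1(\Sigma,\RR)$.

\subsection{}\label{sec:bundles}
Fix a K\"ahler metric on $X$. Let $T\subset H^2(X,\ZZ)$ be the group of classes of degree zero on every algebraic curve in $X$. By a \emph{transcendental bundle} we mean a hermitian $C^\infty$ line bundle $M$ with ${\rm c}_1(M)\in T$, together with a unitary connection $\nabla$ whose Chern form $\alpha$ is harmonic. Every class in $T$ comes from such a bundle, since changing the connection changes the Chern form by an arbitrary real exact form.

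A unit section $\sigma$ of $M$ over an open set $W\subset X$ defines a real one-form $\beta$ by $\nabla\sigma=-2\pi\sqrt{-1}\,\beta\otimes\sigma$. It satisfies $d\beta=\alpha$, and we call it a \emph{potential} of $M$ on $W$. Potentials exist near any finite union $D\subset X$ of curves and points. Indeed, a class in $H^2(D,\ZZ)$ is determined by its degrees on the irreducible curves in $D$, so $M|_D$ has a continuous section without zeros. Extend it to $X$, approximate by a smooth section, and divide by the norm near $D$.

The next lemma is the only place where rational equivalence is used.

\begin{lem}\label{lem:abel}
Let $f:\widetilde C\to X$ be the normalization of a curve $C$ of exponent $n$, and let $\beta$ be a potential of a transcendental bundle $M$ near $C$. Then
$$h(n\cdot f^*\beta)\in H^1(\widetilde C,\ZZ).$$
\end{lem}

\begin{proof}
Another choice of the unit section changes $f^*\beta$ by a closed form with integral periods. We may thus assume that $\beta$ is defined on an open set $W$ containing $C$ and the supports of $z$ and of all $D_j$ in (\ref{eqn:Z}).

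A rationally trivial cycle is homologically trivial and has trivial Abel--Jacobi class. This is the easy half of Abel's theorem, see \cite[I, Sec.\ 12.1 and II, Sec.\ 9.2]{Voisin}. Explicitly, there is an integral three-chain $\Gamma$ in $X\times\widetilde C$ with $\partial\Gamma=Z$ and $\int_\Gamma\Psi=0$ for every closed form $\Psi$ of type $(3,0)+(2,1)$.

Let $\psi$ be a real harmonic one-form on $\widetilde C$ with integral periods. The type components of $\alpha$ and $\psi$ are closed, and on $X\times\widetilde C$ we have
$$\alpha\wedge\psi=\Psi+\overline\Psi\quad\text{with}\quad\Psi:=\alpha^{2,0}\wedge\psi+\alpha^{1,1}\wedge\psi^{1,0}.$$
Hence $\int_\Gamma\alpha\wedge\psi=0$.

The pair $(\alpha,\beta)$ represents the relative Chern class ${\rm c}_1(M,\sigma)\in H^2(X,W;\ZZ)$. Its product $(\alpha\wedge\psi,\beta\wedge\psi)$ with $\psi$ therefore represents an integral class on the pair $(X\times\widetilde C,W\times\widetilde C)$. Evaluation on the relative cycle $\Gamma$ gives
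$$\ZZ\ni\int_\Gamma\alpha\wedge\psi-\int_Z\beta\wedge\psi=-n\int_{\widetilde C}f^*\beta\wedge\psi,$$
because $\beta\wedge\psi$ vanishes on $z\times\widetilde C$ and on $D_j\times\{p_j\}$. The assertion follows from Section \ref{sec:harm}, i) and Poincar\'e duality on $\widetilde C$.
\end{proof}

\section{Finiteness in bounded degree}

We now come to the main statement.

\begin{prop}\label{prop:main}
Let $X\subset{\mathbb P}^N$ be a smooth connected projective surface with $p_g(X)>0$ over an algebraically closed field of characteristic zero. For all $n,d>0$, only finitely many integral curves $C\subset X$ of degree $\leq d$ have exponent $n$.
\end{prop}

\begin{cor}[Huybrechts]\label{cor:K3}
Let $L$ be a line bundle on a projective K3 surface $X$ over an algebraically closed field of characteristic zero. For every $n$, only finitely many members of $|L|$ are constant cycle curves of order $\leq n$.
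\end{cor}

\begin{proof}
Choose a very ample divisor $H$. The integral components of such a member have exponent $n!$, and their degrees and multiplicities are at most $(L.H)$. By the proposition, this leaves finitely many possibilities.
\end{proof}

The proof of the proposition is given in Section \ref{sec:end}, after three lemmas on families of curves.

\subsection{}\label{sec:setup}
Let $k=\CC$. We consider a reduced complex space $S$ with a point $0\in S$ and holomorphic maps
$$\pi:\kc\to S\quad\text{and}\quad f:\kc\to W\subset X,$$
where $W$ is open and $\pi$ is proper and flat. The fibres $\kc_s$ are assumed to be connected nodal curves of arithmetic genus $g$, and the maps $f_s:=f|_{\kc_s}$ to be non-constant. The points with smooth fibre form the complement $S^\circ$ of a closed analytic subset of $S$. To \emph{shrink} $S$ is to replace it by an open neighbourhood of $0$, and $\kc$ by the preimage of this neighbourhood.

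We use Grauert's theorems in the following form, see \cite[Ch.\ 10]{GR}. The higher direct images of a coherent sheaf ${\mathcal F}$ under a proper map are coherent. If ${\mathcal F}$ is flat over the base, the sets $\{s~|~h^q({\mathcal F}_s)\geq m\}$ are closed analytic. If, in addition, the base is reduced and $h^q({\mathcal F}_s)$ is constant, the $q$-th direct image is locally free with fibres $H^q({\mathcal F}_s)$.

In particular, $R^1\pi_*\ko_\kc$ is locally free of rank $g$. By Serre duality, its dual is the direct image of the relative dualizing sheaf $K_{\kc/S}$.

\subsection{}
We first show that integral periods become constant along a subsequence.

\begin{lem}\label{lem:stable}
Let $\beta$ be a smooth real one-form on $W$. Let $s_i\in S^\circ$ be a sequence converging to $0$ such that all classes $h(f_{s_i}^*\beta)$ are integral. After shrinking $S$ and passing to a subsequence, there is a class $c\in H^1(\kc,\ZZ)$ with
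$$h(f_{s_i}^*\beta)=c|_{\kc_{s_i}}\quad\text{for all }i.$$
\end{lem}

\begin{proof}
Shrink $S$ and choose $e_1,\ldots,e_g\in H^1(\kc,\ko)$ that restrict to a basis of $H^1(\kc_s,\ko)$ for every $s$. Let $\xi_1,\ldots,\xi_g\in H^0(\kc,K_{\kc/S})$ be the dual basis. For $s\in S^\circ$, the Dolbeault class of $(f_s^*\beta)^{0,1}$ is then $\sum w_j(s)\cdot e_j|_{\kc_s}$, where
$$w_j(s)=\int_{\kc_s}f_s^*\beta\wedge\xi_j.$$

-- \emph{The vector $w(s)\in\CC^g$ stays bounded as $s\to0$.} As $\pi$ is proper, it suffices to bound the integral of $|f_s^*\beta\wedge\xi_j|$ near each point of $\kc_0$. Near a smooth point the integrand is bounded. Near a node, $\kc$ has an equation $xy=q(s)$ with $|x|,|y|<\varepsilon$. There $f$ is the restriction of a holomorphic map in $(x,y,s)$, so $f_s^*\beta$ is a combination of $dx,d\bar x,dy,d\bar y$ with uniformly bounded coefficients. Also, $\xi_j$ is a bounded multiple of $dx/x=-dy/y$. On the part $|y|\leq|x|$ of a smooth fibre, $x$ is a coordinate and $dy=-(y/x)\,dx$. Thus, on this part
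$$|f_s^*\beta\wedge\xi_j|\leq{\rm const}\cdot\frac{|dx\wedge d\bar x|}{|x|},$$
and the right hand side is integrable over $|x|<\varepsilon$. The part $|x|\leq|y|$ is symmetric.

Passing to a subsequence, we may assume that $\lambda_i:=(s_i,w(s_i))$ converges to a point $\lambda_\infty=(0,w_\infty)\in S\times\CC^g$.
\smallskip

-- \emph{Construction of $c$.} With $w_1,\ldots,w_g$ now denoting the coordinates on $\CC^g$, consider the class $e:=\sum w_j\cdot e_j\in H^1(\kc\times\CC^g,\ko)$ and the holomorphic line bundle $\kp:=\exp(2\pi\sqrt{-1}\,e)$. Its restriction $\kp_\lambda$ to the fibre $\kc_s$ over $\lambda=(s,w)$ has degree zero on every component. A section of $\kp_\lambda$ thus vanishes on each component either identically or nowhere. As $\kc_s$ is connected and reduced, any non-zero section is a trivialization. Therefore,
$$\Lambda:=\{\lambda~|~\kp_\lambda\text{ is trivial}\}=\{\lambda~|~h^0(\kp_\lambda)\geq1\}$$
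is a closed analytic subset of $S\times\CC^g$, on which $h^0(\kp_\lambda)=1$. We give it the reduced structure. By the integrality assumption and Section \ref{sec:harm}, ii), it contains all $\lambda_i$, and hence $\lambda_\infty$.

The direct image of $\kp|_{\kc\times_S\Lambda}$ is a line bundle on $\Lambda$ with fibres $H^0(\kp_\lambda)$. A generator over a neighbourhood $\Lambda'\subset\Lambda$ of $\lambda_\infty$ trivializes $\kp$ on $\kc':=\kc\times_S\Lambda'$. By the exponential sequence, $e|_{\kc'}$ is the image of a class $c'\in H^1(\kc',\ZZ)$.

Since $\kc\to S$ and $\kc'\to\Lambda'$ are proper, $H^1(\kc_0,\ZZ)$ is the stalk of the first direct image of $\ZZ$ both at $0\in S$ and at $\lambda_\infty\in\Lambda'$. So, after shrinking $S$ and $\Lambda'$, the class $c'$ is the pull-back of some $c\in H^1(\kc,\ZZ)$. Restricting to the fibre over $\lambda_i$ for large $i$, we find that $c|_{\kc_{s_i}}$ and $h(f_{s_i}^*\beta)$ have the same image in $H^1(\kc_{s_i},\ko)$. Both classes are real, so they are equal.
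\end{proof}

\subsection{}
Let $\omega\ne0$ be a holomorphic two-form on $X$ and suppose that $\omega|_W=d\theta$ for a smooth complex one-form $\theta$. For $s\in S^\circ$ the form $f_s^*\theta$ is closed, as $f_s^*\omega=0$. Given $c\in H^1(\kc,\CC)$, put
\begin{equation}\label{eqn:A}
A^\circ:=\{s\in S^\circ~|~[f_s^*\theta]=c|_{\kc_s}\text{ in }H^1(\kc_s,\CC)\}.
\end{equation}

\begin{lem}\label{lem:analytic}
After shrinking $S$, there is a closed analytic subset $A\subset S$ with $A\cap S^\circ=A^\circ$.
\end{lem}

\begin{proof}
The relative de Rham cohomology $\kh:=R^1\pi_*(\ko_\kc\to\Omega^1_{\kc/S})$ sits in an exact sequence of $\ko_S$-modules
$$\pi_*\ko_\kc\to\pi_*\Omega^1_{\kc/S}\to\kh\to R^1\pi_*\ko_\kc\to R^1\pi_*\Omega^1_{\kc/S}$$
and is, therefore, coherent. Over $S^\circ$ the other four terms are locally free and the two outer maps vanish, since they do on every fibre. So $\kh|_{S^\circ}$ is locally free with fibres $H^1(\kc_s,\CC)$.

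The smooth de Rham complex of $W$ modulo forms of type $(2,\ast)$ is the Dolbeault resolution of $\ko_W\to\Omega^1_W$. In this quotient $\theta$ is closed, so it defines a class in $\HH^1(W,\ko_W\to\Omega^1_W)$. Pull this class back to $\HH^1(\kc,\ko_\kc\to\Omega^1_{\kc/S})$ and subtract the image of $c$. This yields a section $\tau$ of $\kh$ over all of $S$, whose value at $s\in S^\circ$ is $[f_s^*\theta]-c|_{\kc_s}$.

Now shrink $S$ so that the dual sheaf $\kh^\vee$ is generated by sections $\ell_1,\ldots,\ell_m$, and let $A$ be the common zero set of the holomorphic functions $\ell_j(\tau)$.
\end{proof}

\begin{lem}\label{lem:rigid}
If $B\subset A^\circ$ is a connected complex manifold, then the curve $f(\kc_s)\subset X$ is independent of $s\in B$.
\end{lem}

\begin{proof}
We may assume that $B$ is a disk with coordinate $t$. On the smooth connected surface $\kc_B:=\pi^{-1}(B)$ write $f^*\omega=dt\wedge\zeta_t$, where $\zeta_t$ is a holomorphic one-form on $\kc_t$. Fix $b\in B$ and transport a loop $\gamma_b\subset\kc_b$ to loops $\gamma_t\subset\kc_t$ by a $C^\infty$ trivialization. The class $c$ takes the same value on all $\gamma_t$, so Stokes' theorem gives
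$$0=\int_{\gamma_t}f^*\theta-\int_{\gamma_b}f^*\theta=\int_b^t\Big(\int_{\gamma_u}\zeta_u\Big)du.$$
Hence all periods of all $\zeta_t$ vanish, and $f^*\omega=0$ on $\kc_B$. As $\omega$ does not vanish on any open set, $f|_{\kc_B}$ has rank at most one everywhere.

Near a point of $\kc_b$ where $f_b$ is an immersion, $f|_{\kc_B}$ has constant rank one. It therefore maps a neighbourhood of this point into the irreducible curve $D:=f(\kc_b)$. By the identity theorem $f(\kc_B)\subset D$. Since $f_t$ is non-constant, $f(\kc_t)=D$ for all $t$.
\end{proof}

\subsection{}\label{sec:end}
It remains to put the curves into a family as in Section \ref{sec:setup}. Stable maps of genus $g$ and degree $d>0$ to a complex projective variety form a proper Deligne--Mumford stack \cite[Sec.\ 1.3]{Kont}, \cite[Thm.\ 3.14]{BM}, and such a stack has a finite surjective cover by a scheme \cite[Thm.\ 16.6]{LMB}. In concrete terms, there is a family $\pi:\kc\to S$, $f:\kc\to X$ of degree $d$ maps from connected nodal curves, with $S$ \emph{compact} and reduced, such that every degree $d$ map from a smooth connected projective curve of genus $g$ is isomorphic to some $f_s$.

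\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that $C_1,C_2,\ldots$ are distinct integral curves of degree $\leq d$ and exponent $n$. The surface, the curves, and the rational equivalences (\ref{eqn:Z}) are all defined over a countable algebraically closed subfield of $k$. This subfield embeds into $\CC$, so we may assume $k=\CC$.

A generic projection to a plane shows that the geometric genus of $C_i$ is at most $(d-1)(d-2)/2$. Passing to a subsequence, we may assume that degree and geometric genus do not depend on $i$. The normalization of $C_i$ is then a member $f_{s_i}$ of the above family, with $s_i\in S^\circ$. By compactness, we may also assume that $s_i$ converges to a point $0\in S$.

Choose a holomorphic two-form $\omega\ne0$. Its integral over every curve vanishes. These linear conditions are defined over $\QQ$, so $[\omega]\in T\otimes\CC$. As $\omega$ is harmonic, we have an equality of forms
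$$\omega=a_1\alpha_1+\ldots+a_r\alpha_r,\quad a_j\in\CC,$$
where the $\alpha_j$ are Chern forms of transcendental bundles. By Section \ref{sec:bundles}, these bundles have potentials $\beta_j$ on a neighbourhood $W$ of the curve $f(\kc_0)$. Shrink $S$ so that $f(\kc)\subset W$, and set $\theta:=\sum a_j\beta_j$. Then $d\theta=\omega|_W$.

By Lemma \ref{lem:abel}, all classes $h(n\cdot f_{s_i}^*\beta_j)$ are integral. Apply Lemma \ref{lem:stable} in turn to $n\beta_1,\ldots,n\beta_r$. After shrinking $S$ and passing to a subsequence, we obtain $c_1,\ldots,c_r\in H^1(\kc,\ZZ)$ such that for all $i$
$$[f_{s_i}^*\theta]=\sum_ja_j\cdot h(f_{s_i}^*\beta_j)=c|_{\kc_{s_i}},\quad\text{where }c:=\frac1n\sum_ja_jc_j.$$
So the $s_i$ lie in the set $A^\circ$ defined by (\ref{eqn:A}).

Let $A$ be as in Lemma \ref{lem:analytic}. Only finitely many irreducible components of $A$ meet a small neighbourhood of $0$, so one of them, say $A_1$, contains infinitely many $s_i$. The regular locus $B$ of $A_1\cap S^\circ$ is a connected manifold that is dense in $A_1$. By Lemma \ref{lem:rigid}, there is an irreducible curve $D\subset X$ with $f(\kc_s)=D$ for all $s\in B$. As $\pi$ is smooth over $S^\circ$, continuity gives $f(\kc_s)\subset D$ for all $s\in A_1\cap S^\circ$. Thus $C_i=D$ for infinitely many $i$, a contradiction.
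\end{proof}

\section{Further remarks}

\subsection{}
Let us indicate why the general theory of normal functions can be avoided. The invariant used in \cite{Huy} lies in the transcendental part of the intermediate Jacobian of $X\times\widetilde C$. As a \emph{real} torus, this is, up to isogeny, a power of ${\rm Pic}^0(\widetilde C)$, and the classes $h(f^*\beta)$ modulo $H^1(\widetilde C,\ZZ)$ are the coordinates of the invariant. In general they do not vary holomorphically with the curve, but Lemma \ref{lem:stable} only needs their boundedness in $H^1(\ko)$. Holomorphic dependence is required for the single combination $\theta$, where it follows from $d\theta$ being of type $(2,0)$.

\subsection{}
The bound on the order enters once: Lemma \ref{lem:stable} has to be applied to the same forms $n\beta_j$ for all $i$. It cannot be dropped, as an elliptic pencil on a Kummer surface can contain infinitely many constant cycle curves, see \cite[Sec.\ 6.3]{Huy}. Like the original proof, ours gives no bound for the number of curves and says nothing in positive characteristic.

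\end{document}
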